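\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\A}{\mathscr A}

\begin{document}

\title{Complete stability classification of radial stationary solutions\\ of a tumor spheroid model with Gibbs--Thomson relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Byrne--Chaplain free boundary problem for a tumor spheroid with Gibbs--Thomson relation, in any dimension $n\ge2$. We decide the nonlinear stability of every radial stationary solution for all values of the parameters. There are two thresholds $\gamma_2<\gamma_0$ for the cell-to-cell adhesiveness $\gamma$, each determined by one scalar equation that does not involve $\gamma$. Radial stationary solutions exist exactly for $\gamma\le\gamma_0$. The larger one is asymptotically stable modulo translations when $\gamma_2<\gamma<\gamma_0$, and all others are unstable. This includes the critical value $\gamma=\gamma_2$, where linearization is inconclusive: the instability comes from a quadratic term if $n\ge3$ and from a cubic term if $n=2$. We also prove that $\gamma_2>(1-n^{-2})\gamma_0$, with the best possible constant. The perturbations need only have (little) H\"older continuous curvature.
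\end{abstract}

\section{Introduction}

Byrne and Chaplain \cite{BC} described an avascular tumor that spends nutrient on holding its surface together by the free boundary problem
\begin{equation}\label{1.1}
\left\{
\begin{array}{ll}
\Delta\sigma=\sigma,\qquad -\Delta p=\mu(\sigma-\tilde\sigma)&\text{in }\Omega(t),\\[1mm]
\sigma=\bar\sigma(1-\gamma\kappa),\qquad p=\bar p,\qquad V=-\partial_{\bf n}p\quad&\text{on }\partial\Omega(t),\\[1mm]
\Omega(0)=\Omega_0 .
\end{array}\right.
\end{equation}
Here $\Omega(t)\subset\mathbb R^n$ is the tumor, $\sigma$ the nutrient concentration and $p$ the pressure. The boundary has outer normal ${\bf n}$, normal velocity $V$ and mean curvature $\kappa$, with $\kappa=1/R$ on a sphere of radius $R$. The constants $\mu,\bar\sigma,\tilde\sigma,\bar p,\gamma$ are positive, and $\gamma$ measures cell-to-cell adhesiveness. We put $\theta=\tilde\sigma/\bar\sigma$.

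For a simplified model with constant consumption, linear and weakly nonlinear analyses were made in \cite{BC,By}. For \eqref{1.1} with $n=3$, Wu \cite{W1} found two radial stationary solutions when $\theta$ is below a value depending on $\gamma$, and also symmetry-breaking branches. Radial dynamics were studied in \cite{W2}. The closest earlier work is that of Wu and Zhou \cite{WZ}. For $n=3$ and perturbations of class $h^{4+\alpha}$, they proved that the smaller solution is unstable, and that the larger one is asymptotically stable if $\gamma>\gamma_*$ and unstable if $\gamma<\gamma_*$.

Their number $\gamma_*$ is a supremum over infinitely many modes, evaluated at the stationary radius, and this radius itself depends on $\gamma$. The criterion is thus implicit. It does not say which mode loses stability first, or whether the stable values of $\gamma$ form a nonempty interval. It also leaves open the case $\gamma=\gamma_*$. We answer these questions in every dimension.

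Related questions have been studied for the model with surface tension, in which $\sigma=\bar\sigma$ and $p=\gamma\kappa$ on the boundary. A stability threshold for that model was obtained in \cite{FH1,CE}. Its first symmetry-breaking bifurcation is transcritical for $n=3$ (Friedman and Hu \cite{FH2}) and a pitchfork for $n=2$ (Zhao and Shi \cite{ZS}). We shall meet the same dichotomy for \eqref{1.1}.

To state the results we need some notation. With the modified Bessel functions $I_\nu$, set
\begin{equation}\label{1.2}
T_k(R)=\frac{R\,I_{k+n/2-1}(R)}{I_{k+n/2}(R)},\qquad \lambda_k=k(k+n-2),\qquad F(R)=R\Big(1-\frac{\theta}{n}T_0(R)\Big),
\end{equation}
and for $k\ne1$ set
\begin{equation}\label{1.3}
D_k=\frac{T_k-T_1}{\lambda_k-\lambda_1},\qquad S_k=\frac1n\big[T_0+(n-1)(T_0-n)D_k\big].
\end{equation}
For $n=3$ these functions are elementary; for instance $T_0=R^2/(R\coth R-1)$. The ball of radius $R$ is stationary if and only if $F(R)=\gamma$, which is impossible when $\theta\ge1$. For $0<\theta<1$ we shall see that the equation $\theta S_k(R)=1$ has exactly one root $R_k$. We define
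\begin{equation}\label{1.4}
\gamma_k=F(R_k),\qquad k=0,2,3,\dots
\end{equation}
These numbers depend only on $n$ and $\theta$, and it will turn out that $\gamma_0=\max F$.

Fix an integer $m\ge2$ and $\alpha\in(0,1)$. Let $h^s$ be the closure of $C^\infty(\Sp)$ in $C^s(\Sp)$, and put $X_1=h^{m+\alpha}$, $X_0=h^{m-1+\alpha}$. Near a stationary ball of radius $R$ we write
$$\partial\Omega(t)=\{Re^{\rho(t)(\omega)}\omega:\ \omega\in\Sp\}.$$
A \emph{classical solution} on a time interval is one for which $\rho$ is continuous in $X_1$ and continuously differentiable in $X_0$, with $\sigma(\cdot,t)\in C^2(\Omega(t))\cap C(\overline{\Omega(t)})$ and $p(\cdot,t)\in C^2(\overline{\Omega(t)})$. The function $\rho$ determines $\sigma$ and $p$.

\begin{theorem}\label{T1}
Near any stationary ball, for each sufficiently small $\rho_0\in X_1$, problem \eqref{1.1} has a unique classical solution with $\rho(0)=\rho_0$ on some interval $[0,t_0]$, $t_0>0$.
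\end{theorem}

We call the stationary ball \emph{asymptotically stable} if for each $\epsilon>0$ there is $\delta>0$ with the following property. If $\|\rho_0\|_{X_1}<\delta$, then the solution is global, satisfies $\|\rho(t)\|_{X_1}<\epsilon$, and converges exponentially in $X_1$ to the function describing a translate of the ball.

We call it \emph{unstable} if there is a classical solution on $(-\infty,0]$, even in $\omega$, with $\rho(0)\neq0$ and $\rho(t)\to0$ in $X_1$ as $t\to-\infty$. Arbitrarily small perturbations then evolve into one fixed domain, which by evenness is not a translate of the ball. So stability fails even modulo translations and in the Hausdorff distance.

\begin{theorem}\label{T2}
Let $n\ge2$ and $0<\theta<1$. Then $0<\gamma_2<\gamma_0$, and the following assertions hold.

$(i)$ Problem \eqref{1.1} has no radial stationary solution if $\gamma>\gamma_0$, one if $\gamma=\gamma_0$, and two, with radii $R_{s1}<R_{s2}$, if $0<\gamma<\gamma_0$.

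$(ii)$ If $\gamma_2<\gamma<\gamma_0$, the solution with radius $R_{s2}$ is asymptotically stable.

$(iii)$ All other radial stationary solutions are unstable. These are the solution with radius $R_{s1}$, the solution for $\gamma=\gamma_0$, and the solution with radius $R_{s2}$ for $0<\gamma\le\gamma_2$.

$(iv)$ For $\gamma=\gamma_2$ and radius $R_{s2}$, the backward solution can be chosen so that, as $t\to-\infty$, $\|\rho(t)\|_{X_1}\asymp|t|^{-1}$ if $n\ge3$ and $\|\rho(t)\|_{X_1}\asymp|t|^{-1/2}$ if $n=2$.
\end{theorem}

The next theorem shows that the stable range is always narrow, and that near its lower end the stability is only local.

\begin{theorem}\label{T3}
$(i)$ For all $n\ge2$ and $0<\theta<1$ we have
$$\Big(1-\frac1{n^2}\Big)\gamma_0<\gamma_2<\gamma_0 .$$
The constant is optimal: as $\theta\to0$, $\gamma_0\sim n/(4\theta)$ and $\gamma_2\sim(n^2-1)/(4n\theta)$.

$(ii)$ For $\gamma>\gamma_2$ close to $\gamma_2$ there is a stationary solution, not a ball, whose $X_1$-distance from the stable ball is of order $\gamma-\gamma_2$ if $n\ge3$, and of order $(\gamma-\gamma_2)^{1/2}$ if $n=2$.
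\end{theorem}

In three dimensions, therefore, a stable dormant spheroid requires an adhesiveness of more than $8/9$ of the largest value at which a dormant spheroid exists.

The reduction to an evolution equation and the use of \cite{PSZ} for the stable case follow \cite{WZ}. To compute nonlinear terms we test the normal velocity against harmonic polynomials, as with Richardson's moments in Hele--Shaw flow \cite{Ri}. The signs of all the coefficients then come from one two-sided bound for the ratios $T_k$ (Lemma \ref{L41}). We prove this bound by comparison in Riccati equations, a method developed systematically by Segura \cite{Se}; see also \cite{SS} for monotonicity and convexity of such ratios. We claim no novelty for the Bessel inequalities themselves.

Section 2 contains the reduction, and Section 3 the linearization and the proof of Theorem \ref{T1}. In Section 4 we order the thresholds. Section 5 treats the critical value $\gamma_2$. Theorems \ref{T2} and \ref{T3} are proved in Section 6.

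\section{Transformation and reduction}

By rescaling $\sigma$, $p-\bar p$ and $t$ we may assume that $\mu=\bar\sigma=1$, $\bar p=0$ and $\tilde\sigma=\theta$. The recurrence relations for $I_\nu$ give
\begin{equation}\label{2.1}
T_k=2k+n+\frac{R^2}{T_{k+1}},\qquad RT_k'=R^2-T_k(T_k-2k-n),\qquad T_k(0)=2k+n.
\end{equation}
On a ball of radius $R$ we have $\partial_{\bf n}\sigma=(1-\gamma/R)R/T_0$. Hence balls evolve according to
\begin{equation}\label{2.2}
\frac{dR}{dt}=\Big(1-\frac\gamma R\Big)\frac R{T_0}-\frac{\theta R}n=\frac{F(R)-\gamma}{T_0(R)} .
\end{equation}

Fix $R$ with $F(R)=\gamma$. We divide lengths by $R$ and the pressure by $R^2$. The tumor becomes $\Omega_\rho=\{r\omega:0\le r<e^{\rho(\omega)}\}$, and
\begin{equation}\label{2.3}
\Delta\sigma=R^2\sigma,\quad-\Delta p=\sigma-\theta\ \text{ in }\Omega_\rho,\qquad
\sigma=1-\frac{\gamma H}{(n-1)R},\quad p=0\ \text{ on }\partial\Omega_\rho .
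\end{equation}
Here $H$ is the sum of the principal curvatures:
\begin{equation}\label{2.4}
H=e^{-\rho}\Big[\frac{n-1}W-\operatorname{div}_\omega\frac{\nabla_\omega\rho}W\Big],\qquad W=(1+|\nabla_\omega\rho|^2)^{1/2}.
\end{equation}
The law $V=-\partial_{\bf n}p$ is unchanged by the scaling, and now reads
\begin{equation}\label{2.5}
\partial_t\rho=\Phi(\rho):=-e^{-\rho}W\,(\partial_{\bf n}p)(e^\rho\omega),\qquad \Phi(0)=0.
\end{equation}

\begin{lemma}\label{L21}
$\Phi$ is a $C^\infty$ map from a neighborhood of $0$ in $X_1$ into $X_0$. It commutes with the action of $O(n)$, and it is jointly smooth in $(R,\rho)$ when $\gamma=F(R)$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Pull \eqref{2.3} back to the unit ball $\mathbb B$ by $x\mapsto e^{\chi(|x|)\rho(x/|x|)}x$. Put $s=m-2+\alpha$. The coefficients of the transformed Laplacian, and the function $H$, lie in $C^s$ and depend smoothly on $\rho$.

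If $m\ge4$, the map $f\mapsto((\Delta-R^2)f,f|_{\Sp})$ is an isomorphism of $C^s(\overline{\mathbb B})$ onto $C^{s-2}(\overline{\mathbb B})\times C^s(\Sp)$. For $m=2,3$, let $\mathcal W_l$ be the space with norm
$$\sup_{0<\delta<1}\delta^{2+\alpha-s}\|f\|_{C^{l+\alpha}((1-\delta)\overline{\mathbb B})}.$$
By the intermediate Schauder estimates \cite{GH}, $\mathcal W_2$ embeds in $C^s(\overline{\mathbb B})$, and the same map is an isomorphism of $\mathcal W_2$ onto $\mathcal W_0\times C^s(\Sp)$.

In both cases the transformed operator is a smooth perturbation of this isomorphism. So the transformed $\sigma$ depends smoothly on $(R,\rho)$ in $C^s(\overline{\mathbb B})$. By the ordinary Schauder estimates, the transformed $p$ does so in $C^{m+\alpha}(\overline{\mathbb B})$, and $\Phi(\rho)$ in $C^{m-1+\alpha}$. Since $\Phi(\rho)$ is smooth when $\rho$ is, density gives $\Phi(\rho)\in X_0$. Equivariance follows from uniqueness for \eqref{2.3}.
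\end{proof}

Let $\mathbb H_k$ be the space of spherical harmonics of degree $k$, and $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\Sp)$. Set
\begin{equation}\label{2.6}
c_0=\frac{\theta R^2}n,\qquad b=\frac{\gamma}{(n-1)Rc_0},\qquad u=\frac{\sigma-\theta}{c_0}.
\end{equation}
Since $1-\gamma/R=\theta T_0/n$ and $T_0-n=R^2/T_1$, the boundary condition for $\sigma$ becomes
\begin{equation}\label{2.7}
u=\frac1{T_1}-b(H-n+1)\qquad\text{on }\partial\Omega_\rho .
\end{equation}
We have $-\partial_{\bf n}p\,dS=e^{n\rho}\Phi(\rho)\,d\omega$ and $p=0$ on $\partial\Omega_\rho$. Green's formula with the harmonic function $r^kY_k$, $Y_k\in\mathbb H_k$, therefore gives the \emph{moment identity}
\begin{equation}\label{2.8}
\big\langle e^{(n+k)\rho}\Phi(\rho),Y_k\big\rangle
=c_0\int_{\Sp}Y_k(\omega)\int_{-\infty}^{\rho(\omega)}u(e^\tau\omega)\,e^{(n+k)\tau}\,d\tau\,d\omega ,\qquad \tau=\log r.
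\end{equation}
The pressure does not appear on the right.

Let $\varphi_k=r^{1-n/2}I_{k+n/2-1}(Rr)/I_{k+n/2-1}(R)$. Then $\varphi_kY_k$ solves $\Delta f=R^2f$ in $\mathbb R^n$, and
\begin{equation}\label{2.9}
\varphi_k|_{\tau=0}=1,\qquad \partial_\tau\varphi_k|_{\tau=0}=y_k:=k+\frac{R^2}{T_k},\qquad \int_{-\infty}^0\varphi_ke^{(n+k)\tau}d\tau=\frac1{T_k}.
\end{equation}
For $\rho=0$ we have $u=U:=(T_0\varphi_0-n)/R^2$. At $\tau=0$,
\begin{equation}\label{2.10}
U=\frac1{T_1},\qquad U_\tau=1,\qquad U_{\tau\tau}=T_0-n+2.
\end{equation}

We shall take $\rho=\xi Y+\xi^2\eta$, where $Y$ and $\eta$ are finite sums of spherical harmonics and $\xi$ is small. Then \eqref{2.7} can be satisfied up to $O(\xi^{l+1})$ by a function $U+\sum_{i=1}^l\xi^iu_i$, with each $u_i$ a finite sum of functions $\varphi_kY_k$. By the maximum principle, this function differs from $u$ by $O(\xi^{l+1})$ uniformly in $\Omega_\rho$. This justifies all the expansions of \eqref{2.8} made below.

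\section{Local well-posedness}

Put $\A=-\Phi'(0)$.

\begin{lemma}\label{L31}
$\A$ acts on $\mathbb H_k$ as multiplication by
\begin{equation}\label{3.1}
\Lambda_k=c_0\Big[\frac{1+b(\lambda_k-\lambda_1)}{T_k}-\frac1{T_1}\Big].
\end{equation}
In particular $\Lambda_1=0$, and
\begin{equation}\label{3.2}
\Lambda_k=\frac{\lambda_k-\lambda_1}{(n-1)T_k}\,\big(1-\theta S_k(R)\big)\qquad\text{for }k\ne1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\xi Y_k$. By \eqref{2.4}, $H=n-1+\xi(\lambda_k-\lambda_1)Y_k+O(\xi^2)$. Hence
$$u=U-\xi\big[1+b(\lambda_k-\lambda_1)\big]\varphi_kY_k+O(\xi^2).$$
Inserting this in \eqref{2.8}, tested against all spherical harmonics, gives \eqref{3.1}. For $k\neq1$ we can write $\Lambda_k=c_0(\lambda_k-\lambda_1)(b-D_k/T_1)/T_k$. Now \eqref{3.2} follows from $(n-1)c_0b=1-\theta T_0/n$ and $c_0/T_1=\theta(T_0-n)/n$.
\end{proof}

\begin{lemma}\label{L32}
$-\A$, with domain $X_1$, generates a strongly continuous analytic semigroup on $X_0$, and $\A$ has continuous maximal regularity. Its spectrum is $\{\Lambda_k:k\ge0\}$, all eigenvalues are semisimple, and $\Lambda_k\to+\infty$.
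\end{lemma}

\begin{proof}
Let $\mathcal N$ be the Dirichlet-to-Neumann map of $\mathbb B$; it equals $k$ on $\mathbb H_k$. The operator $e^{-t\mathcal N}$ is convolution with the Poisson kernel $P_t$ at radius $e^{-t}$, and the $L^1$ norms of $P_t$ and $t\partial_tP_t$ are bounded. Such convolutions commute with rotations, so $e^{-t\mathcal N}$ is a strongly continuous analytic semigroup on $X_0$. By the Schauder estimates for the Robin problem, $\mathcal N+1:X_1\to X_0$ is an isomorphism. So the generator has domain $X_1$.

Let $G$ be the inverse of the Dirichlet operator $-\Delta$ on $\mathbb B$. For $g$ on $\Sp$, let $f$ solve $\Delta f=R^2f$ with boundary value $g$, and put $\mathcal Pg=-\partial_rGf|_{\Sp}$. By \eqref{2.9}, $\mathcal P=1/T_k$ on $\mathbb H_k$, so
$$\A=c_0\big[\mathcal P(1-b\lambda_1-b\Delta_\omega)-1/T_1\big].$$
We have $f=f^0-R^2Gf$, where $f^0$ is the harmonic extension of $g$. Hence $\mathcal P-(2\mathcal N+n)^{-1}$ maps $h^s$ boundedly into $h^{s+3}$ for noninteger $s>0$. Moreover $-\Delta_\omega=\mathcal N(\mathcal N+n-2)$, and
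$$\frac{k(k+n-2)}{2k+n}=\frac k2+\frac{(n-4)k}{2(2k+n)} .$$
Thus $\A=\frac12c_0b\,\mathcal N+K$ with $K$ bounded on $X_1$, hence compact from $X_1$ to $X_0$. Generation follows by perturbation.

This argument applies to every $\alpha\in(0,1)$, and little H\"older spaces are stable under continuous interpolation. The theorem of Da Prato and Grisvard \cite{DG} therefore gives continuous maximal regularity. Finally, $\A$ has compact resolvent and is diagonal in spherical harmonics, and $T_k=2k+n+o(1)$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Continuous maximal regularity is an open property in $L(X_1,X_0)$. So $-\Phi'(\rho)$ has it for all small $\rho$. For a smooth $\Phi$ with this property, \eqref{2.5} has a unique local solution in $C([0,t_0],X_1)\cap C^1([0,t_0],X_0)$; see \cite{DG} and \cite[Chapter 8]{Lu}.
\end{proof}

\section{Spectrum analysis}

In this section $R>0$ is a variable, and a dot denotes $R\,d/dR$. For $k\ge0$ put
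\begin{equation}\label{4.1}
N_k=k+\frac{n+1}2,\qquad w_k=T_{k+1}-T_k-1,\qquad Z_k=T_{k+1}-N_k-1,\qquad E_k=w_kZ_k-N_k .
\end{equation}
By \eqref{2.1}, $Z_k>N_k\ge\frac32$, and $Z_k=N_k$, $w_k=1$ at $R=0$. Also $Z_{k+1}=Z_k+w_{k+1}$, and
\begin{equation}\label{4.2}
\dot T_k=(T_k-2k-n)(1+w_k),\qquad \dot T_{k+1}=(1-w_k)T_{k+1}.
\end{equation}
Dropping the index $k$, we deduce
\begin{equation}\label{4.3}
\dot Z=(1-w)(Z+N+1),\qquad \dot w=-2E-w(1-w).
\end{equation}

\begin{lemma}\label{L41}
For all $k\ge0$ and $R>0$,
$$0<w_k<1,\qquad 0<E_k<\min\Big\{w_k^2,\ \frac{1-w_k}2\Big\}.$$
\end{lemma}

\begin{proof}
We use the following comparison principle. Suppose that $f$ is bounded near $0$, that $a$ is continuous on $[0,\infty)$ with $a(0)>0$, and that $\dot f+af>0$ for $R>0$. Then $f>0$, because $f\exp\int_1^Ra(r)\,dr/r$ is strictly increasing and tends to $0$ as $R\to0$.

By \eqref{4.3}, $\dot w+(2Z+1-w)w=2N$. So $w_k>0$ for all $k$. Then \eqref{2.1} gives $1-w_k=R^2(1/T_{k+1}-1/T_{k+2})>0$. Next put $f_1=w^2-E$ and $f_2=\frac12(1-w)-E$. From \eqref{4.3} and $wZ=N+E$ we compute
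\begin{align*}
\dot E+2ZE&=(N+1)w(1-w),\\
\dot f_1+2(Z-w)f_1&=(N-1)w(1+w),\\
\dot f_2+(2Z+1)f_2&=(1-w)\big[Z+\tfrac12-(N+\tfrac12)w\big].
\end{align*}
The three right-hand sides are positive, and the comparison principle applies to each line.
\end{proof}

\begin{lemma}\label{L42}
$(i)$ $w_k<w_{k+1}$ and $w_{k+1}/N_{k+1}<w_k/N_k$ for all $k\ge0$.

$(ii)$ $T_0'>0$, $T_0''>0$, and $(T_0-n)(1+w_k)$ has positive derivative for every $k\ge0$.
\end{lemma}

\begin{proof}
$(i)$ Equating the two expressions for $\dot T_{k+1}$ provided by \eqref{4.2}, we get
$$(Z_k-N_k)(w_{k+1}-w_k)=1-w_k-2E_k>0.$$
The inequalities $E_{k+1}<w_{k+1}^2$ and $E_k>0$ say that $w_{k+1}/N_{k+1}<1/Z_k<w_k/N_k$.

$(ii)$ By \eqref{4.3} and $E_k<w_k^2$ we have $\dot w_k>-w_k(1+w_k)$. By \eqref{4.2}, the logarithmic dot derivative of $T_0-n$ is $1+w_0$. So that of $(T_0-n)(1+w_k)$ exceeds $1+w_0-w_k>0$. For $k=0$ it exceeds $1$. This gives $T_0''>0$, since $T_0'=(T_0-n)(1+w_0)/R>0$.
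\end{proof}

\begin{lemma}\label{L43}
For $k\ne1$, $S_k'>0$ and $S_k$ maps $(0,\infty)$ onto $(1,\infty)$. Moreover $S_0>S_2>S_3>\cdots$.
\end{lemma}

\begin{proof}
Consider the slopes
$$d_i=\frac{T_{i+1}-T_i}{\lambda_{i+1}-\lambda_i}=\frac{1+w_i}{N_i}\cdot\frac{N_i}{2N_i-2}.$$
By Lemma \ref{L42}$(i)$, both factors strictly decrease with $i$. We have $D_0=d_0$. For $k\ge2$, $D_k$ is the mean of $d_1,\dots,d_{k-1}$ with the weights $\lambda_{i+1}-\lambda_i$. Hence $D_0>D_2>D_3>\cdots>0$, which orders the $S_k$.

By Lemma \ref{L42}$(ii)$, each $(T_0-n)d_i$ has positive derivative, so $S_k'>0$. Finally $S_k(0)=1$, and $S_k>T_0/n\to\infty$ as $R\to\infty$.
\end{proof}

Let $0<\theta<1$. By Lemma \ref{L43}, the roots $R_k$ are well defined and $R_0<R_2<R_3<\cdots$. From \eqref{4.2} we get $nS_0=(RT_0)'$, that is,
\begin{equation}\label{4.4}
F'=1-\theta S_0 .
\end{equation}
So $F$ is strictly concave. It increases from $0$ to its maximum $\gamma_0$ at $R_0$, and then decreases to $-\infty$. Since $\theta S_k(R_k)=1$, we also have
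\begin{equation}\label{4.5}
\gamma_k=\frac{(n-1)\theta}n\,R\,(T_0-n)D_k\Big|_{R=R_k}>0 .
\end{equation}

\begin{proposition}\label{P44}
We have $\gamma_0>\gamma_2>\gamma_3>\cdots>0$, and Theorem \ref{T2}$(i)$ holds. For $0<\gamma<\gamma_0$:

$(i)$ at the radius $R_{s1}$, $\Lambda_0<0$ and $\Lambda_k>0$ for all $k\ge2$;

$(ii)$ at the radius $R_{s2}$, $\Lambda_0>0$, and for $k\ge2$ the sign of $\Lambda_k$ is that of $\gamma-\gamma_k$.
\end{proposition}

\begin{proof}
The first assertions follow from the shape of $F$, which also gives $R_{s1}<R_0<R_{s2}$. By \eqref{3.2}, $\Lambda_0$ has the sign of $R-R_0$, and for $k\ge2$, $\Lambda_k$ has the sign of $R_k-R$. On $(R_0,\infty)$ the function $F$ is strictly decreasing.
\end{proof}

\begin{remark}
For $n=3$, the $k$-th term in the supremum defining $\gamma_*$ in \cite{WZ} equals $R\,[1-T_0/(3S_k)]$. By Lemma \ref{L43}, that supremum is always attained at $k=2$, and only there. The implicit condition $\gamma>\gamma_*$ for the larger solution is equivalent to $\gamma_2<\gamma<\gamma_0$.
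\end{remark}

\section{The critical case}

Throughout this section $\gamma=\gamma_2$ and $R=R_2$. Let $X_i^{\rm sym}$ be the subspace of $X_i$ consisting of the functions that depend only on $\omega_1^2$. These are the functions invariant under $O(1)\times O(n-1)$, so $\Phi$ preserves this class. By Proposition \ref{P44}, the kernel of $\A$ on $X_1^{\rm sym}$ is spanned by
$$Y=n\omega_1^2-1\in\mathbb H_2,$$
and all other eigenvalues on this space are positive. Put $\Pi f=\langle f,Y\rangle/\langle Y,Y\rangle$. Let $j=2$ if $n\ge3$, and $j=3$ if $n=2$.

\begin{proposition}\label{P51}
There is $\eta\in X_1^{\rm sym}$ with $\Pi\eta=0$ such that $\rho_\xi=\xi Y+\xi^2\eta$ satisfies
$$\|\Phi(\rho_\xi)\|_{X_0}=O(|\xi|^j),\qquad \Pi\Phi(\rho_\xi)=c\,\xi^j+O(|\xi|^{j+1}).$$
Here $c<0$ if $n\ge3$, and $c>0$ if $n=2$.
\end{proposition}

We use the abbreviations
$$T=T_2,\quad w=w_1,\quad Z=Z_1,\quad E=E_1,\quad \beta_1=\frac{1+w}{T_1},\quad\beta_2=\frac{1+w}{T},\quad q=\frac T{T_1}=1+\beta_1 .$$
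By \eqref{3.1}, the condition $\Lambda_2=0$ means that $b=\beta_1/(n+1)$. Therefore
$$u=U-\xi q\varphi_2Y+\xi^2u_2+O(\xi^3).$$
By \eqref{2.4}, the coefficient of $\xi^2$ in $H$ is
$$H_2=-(\Delta_\omega+n-1)\eta+\frac{n-1}2\big(Y^2-|\nabla_\omega Y|^2\big)-2nY^2 .$$
Let $B$ be the restriction of $u_2$ to $\Sp$. We expand \eqref{2.7}, using \eqref{2.9}, \eqref{2.10} and $R^2/T_1=T-(n+2)q$. The result is
\begin{equation}\label{5.1}
B=-\eta-bH_2-\big(\tfrac12U_{\tau\tau}-qy_2\big)Y^2=-\eta-bH_2+\frac{T-2-(n-2)q}2\,Y^2 .
\end{equation}
Since $\A Y=0$, we have $\Phi(\rho_\xi)=\xi^2\Phi_2+O(\xi^3)$ for some $\Phi_2\in X_0$. The terms of order $\xi^2$ in \eqref{2.8} give, for every $Y_k\in\mathbb H_k$,
\begin{equation}\label{5.2}
\langle\Phi_2,Y_k\rangle=c_0\Big\langle\frac B{T_k}+\frac\eta{T_1}+\Big(\frac12+\frac{n+k}{2T_1}-q\Big)Y^2,\ Y_k\Big\rangle .
\end{equation}

\begin{proof}[Proof of Proposition \ref{P51} for $n\ge3$]
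Take $\eta=0$. Integration by parts gives $\Pi|\nabla_\omega Y|^2=n\,\Pi Y^2$. Hence $\Pi H_2=-\frac12(n+1)^2\,\Pi Y^2$, and by \eqref{5.1},
$$\Pi B=\tfrac12(T+3q-n-3)\,\Pi Y^2.$$
Now \eqref{5.2} yields
$$c=c_0\Big(1-q+\frac{n+5}{2T_1}-\frac{n+3}{2T}\Big)\Pi Y^2=-c_0\,\frac{E+w}{T_1T}\,\Pi Y^2 .$$
The mean values of $\omega_1^2$, $\omega_1^4$, $\omega_1^6$ on $\Sp$ are $\frac1n$, $\frac3{n(n+2)}$, $\frac{15}{n(n+2)(n+4)}$. So $\Pi Y^2=4(n-2)/(n+4)>0$, and $c<0$ by Lemma \ref{L41}.
\end{proof}

For the rest of the section let $n=2$. Then $\Pi Y^2=0$ and we must go one order further. In the polar angle $\phi$ we have $Y=\cos2\phi$. Put $v=w_2+w_3$. By \eqref{2.1} and \eqref{4.1},
\begin{equation}\label{5.3}
\begin{gathered}
T_1=T-1-w,\qquad T_0=T-2-4\beta_1,\qquad T_4=T+2+v,\qquad R^2=T(T_1-4),\\
Z=T-\tfrac72,\qquad wT=\tfrac52+\tfrac72w+E,\qquad b=\beta_1/3 .
\end{gathered}
\end{equation}
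Define
\begin{equation}\label{5.4}
\begin{gathered}
M=2E-8+6w+(T-5+w)v,\qquad L=\frac{19+11w+4v}T-2w-v,\\
a_0=\frac{4+7w-3E+12w\beta_1}{4-8w+24\beta_1},\qquad a_4=-\frac M{4(2+4w-v)},\\
I=(4\beta_1+3\beta_2-2w)a_0+\tfrac18\big(2E-4w+2w^2-16w\beta_1+3\beta_2\big),\\
J=\frac{T-4}T-\frac L{2+4w-v}.
\end{gathered}
\end{equation}

\begin{lemma}\label{L52}
The denominators in \eqref{5.4} are positive, and $I+\frac18MJ>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the term $I$.} We have $wT_1=\frac52(1+w)-w^2+E$. Together with \eqref{5.3}, Lemma \ref{L41} gives
\begin{equation}\label{5.5}
\begin{gathered}
\max\Big\{\frac25,\frac1{3-w}\Big\}<\frac{\beta_1}w<\frac{2(1+w)}{5+5w-2w^2}<\frac{4+w}{10},\\
\frac w{3(1+w)}<\frac1T<\frac{2w}{5+7w},\qquad E<w\min\{w,1-w\}.
\end{gathered}
\end{equation}
In particular $\beta_2>w/3$, $4\beta_1+3\beta_2-2w>0$, and the denominator of $a_0$ is positive. The numerator of $a_0-(1+w)$ is
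$$11w+8w^2-3E-12(2+w)\beta_1>w\Big[\frac{7+4w-6w^2}5-3\min\{w,1-w\}\Big].$$
The bracket is concave on $[0,\frac12]$ and on $[\frac12,1]$, and takes the values $\frac75,0,1$ at $w=0,\frac12,1$. So $a_0>1+w$. It follows that
$$I>-\tfrac52w-\tfrac74w^2+(4+2w)\beta_1+\big(\tfrac{27}8+3w\big)\beta_2>w\Big[-\frac{11}8-\frac34w+(4+2w)\frac{\beta_1}w\Big].$$
The bound $\beta_1/w>\frac25$ gives $I>\frac9{40}w$. The bound $\beta_1/w>1/(3-w)$, together with $\frac{4+2w}{3-w}\ge\frac{6+8w}5$, gives $I>\frac1{40}w(34w-7)$. Since $34w-7>25w^2$ on $[\frac12,1]$, and $9>25w^2$ on $[0,\frac12]$, we obtain
\begin{equation}\label{5.6}
I>\max\big\{\tfrac9{40}w,\ \tfrac58w^3\big\}.
\end{equation}

\emph{Step 2: the term $M$.} We have $E_2=w_2(Z+w_2)-\frac72$ and $E_3=w_3(Z+v)-\frac92$. Adding the inequalities $0<E_k<w_k^2$ for $k=2,3$, we get
\begin{equation}\label{5.7}
8-v^2+w_2w_3<vZ<8-w_2w_3 .
\end{equation}
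Since $w<w_2<w_3<1$ and $wZ>\frac52$, we also have
$$w_2w_3>w(v-w)>w^2,\qquad 2w<v<\min\{2,\tfrac{16}5w\}.$$
In particular $2+4w-v>2$. Write $M=2E+(vZ-8)+6w-(\frac32-w)v$. By \eqref{5.7},
$$6w-w^2-v\big(v+\tfrac32-2w\big)<M<2E+3w+w^2<5w .$$
The left-hand side decreases in $v$ for $v>2w$. So it exceeds both $\frac65w-\frac{121}{25}w^2$ and $10w-w^2-7$. We use the first bound for $w\le\frac58$ and the second for $w\ge\frac58$, and find
\begin{equation}\label{5.8}
-2w<M<5w,\qquad\text{and}\qquad M>0\ \text{ if }w\le\tfrac15 .
\end{equation}

\emph{Step 3: the term $J$.} From $wT<3+3w$ and $vT<8+\frac72v$ we get $TL>5+5w+\frac12v>0$. From $v>2w$, $T>4$ and \eqref{5.5} we get
$$L<\frac{19(1+w)}T-4w<\frac{w(18+10w)}{5+7w}.$$
Consequently
\begin{equation}\label{5.9}
1-\frac4T>J>1-\frac4T-\frac L2>\frac{5-10w-5w^2}{5+7w}>-w^2 .
\end{equation}
The last inequality amounts to $7w^3+5>10w$, which holds because $7w^3+\frac52+\frac52\ge3(175/4)^{1/3}w$.

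If $M\ge0$, then $\frac18MJ\ge-\frac58w^3$ by \eqref{5.8} and \eqref{5.9}. If $M<0$, then $w>\frac15$, so $T<18$ and $J<\frac79$. In this case $\frac18MJ>-\frac7{36}w>-\frac9{40}w$. In both cases \eqref{5.6} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P51} for $n=2$]
We look for $\eta=a_0+a_4\cos4\phi$, at first with unknown coefficients. By \eqref{2.4}, with primes denoting $d/d\phi$,
$$H=1-\rho-\rho''+\tfrac12(\rho^2-\rho'^2)+\rho\rho''-\tfrac16\rho^3+\tfrac12\rho\rho'^2-\tfrac12\rho^2\rho''+\tfrac32\rho'^2\rho''+O(\xi^4).$$
The coefficients $H_2$, $H_3$ of $\xi^2$, $\xi^3$ therefore satisfy
$$H_2=-a_0-\tfrac{11}4+\big(15a_4-\tfrac34\big)\cos4\phi,\qquad \Pi H_3=-3a_0-\tfrac{27}2a_4-\tfrac{33}8 .$$
By \eqref{5.1}, $B=B_0+B_4\cos4\phi$ with
$$B_0=-(1-b)a_0+\frac{11}4b+\frac{T-2}4,\qquad B_4=-(1+15b)a_4+\frac34b+\frac{T-2}4 .$$
By \eqref{5.2}, $\Phi_2=0$ if and only if
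\begin{equation}\label{5.10}
\frac{T_1}{T_k}B_k=\frac{T+w-1-k}4-a_k\qquad\text{for }k=0,4 .
\end{equation}
Substituting \eqref{5.3}, we find that the solution of these two linear equations is the pair $a_0,a_4$ in \eqref{5.4}. With this choice $\Phi(\rho_\xi)=O(\xi^3)$.

For the third order we need the following values at $\tau=0$:
$$\partial_\tau^2\varphi_2=4+R^2,\qquad U_{\tau\tau\tau}=2T_0+R^2,\qquad U_{\tau\tau}-qy_2=-2\beta_1 .$$
We also need $\Pi(Y\eta)=a_0+\frac12a_4$ and $\Pi Y^3=\frac34$. By \eqref{2.7}, the coefficient of $\xi^3\varphi_2Y$ in $u$ is
$$B_2=-b\,\Pi H_3-y_0B_0-\tfrac12y_4B_4+2\beta_1\big(a_0+\tfrac12a_4\big)+\tfrac38q(4+R^2)-\tfrac18(2T_0+R^2).$$
The terms of order $\xi^3$ in \eqref{2.8}, with $Y_k=Y$, give
$$\frac c{c_0}=\frac{B_2}T+B_0+\frac{B_4}2+\Big(\frac4{T_1}-\beta_1\Big)\Big(a_0+\frac{a_4}2\Big)-\frac38q(y_2+4)+\frac18\Big(\frac{16}{T_1}+8+T_0\Big).$$
We insert $B_2$, eliminate $B_0$ and $B_4$ by \eqref{5.10}, and use \eqref{5.3}. This yields
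\begin{align*}
\frac{T_1c}{c_0}={}&\Big(\frac{T+w-1}4-a_0\Big)(3+w-4\beta_1)+\frac12\Big(\frac{T+w-5}4-a_4\Big)\Big(3+w+v-\frac{8+4v}T\Big)\\
&+(3-w+2\beta_2)\Big(a_0+\frac{a_4}2\Big)+\beta_2\Big(a_0+\frac92a_4\Big)+\frac18\big[(w-9)T+19-14w-w^2+15\beta_2\big].
\end{align*}
Here the coefficient of $a_0$ is $4\beta_1+3\beta_2-2w$, and that of $a_4$ is $L/2$. In the remaining terms we substitute $(T-5+w)v=M-2E+8-6w$ and $wT=\frac52+\frac72w+E$. They add up to
$$\frac18\Big[\frac{T-4}TM+2E-4w+2w^2-16w\beta_1+3\beta_2\Big].$$
Hence $T_1c/c_0=I+\frac18MJ$, which is positive by Lemma \ref{L52}.
\end{proof}

\section{Asymptotic stability}

We use three known results on the equation $\partial_t\rho=\Phi(\rho)$. They apply in the setting of Lemmas \ref{L21} and \ref{L32}, on the full spaces and on the subspaces fixed by a subgroup of $O(n)$.

\begin{itemize}
\item[(A)] (\cite[Theorem 3.1]{PSZ}) Suppose that the equilibria near $0$ form a $C^1$ manifold with tangent space $\ker\A$ at $0$, that $0$ is a semisimple eigenvalue, and that the rest of the spectrum of $\A$ lies in $\{\operatorname{Re}z>0\}$. Then $0$ is stable in $X_1$, and solutions starting near $0$ are global and converge exponentially in $X_1$ to an equilibrium.

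\item[(B)] (\cite[Theorem 9.1.3]{Lu}) If $\A$ has a negative eigenvalue, there is a nontrivial solution on $(-\infty,0]$ that tends to $0$ in $X_1$ as $t\to-\infty$.

\item[(C)] (Center manifold theorem; \cite{DL}, \cite[Section 9.2]{Lu}) Suppose that $0$ is a simple eigenvalue with eigenvector $Y$, and that the rest of the spectrum lies in $\{\operatorname{Re}z>0\}$. Then there is a locally invariant $C^4$ curve $\xi\mapsto\xi Y+h(\xi)$ in $X_1$, with $h(0)=h'(0)=0$ and $h(\xi)$ in the spectral complement of $Y$.
\end{itemize}

\begin{lemma}\label{L61}
In the setting of Section 5, let $\varrho(\xi)=\xi Y+h(\xi)\in X_1^{\rm sym}$, where $\Pi h=0$ and $h=O(\xi^2)$. Put $g(\xi)=\Pi\Phi(\varrho(\xi))$, and suppose that $\|\Phi(\varrho(\xi))\|_{X_0}\le C|g(\xi)|$. Then $g(\xi)=c\,\xi^j+O(|\xi|^{j+1})$.
\end{lemma}

\begin{proof}
Put $\zeta=\varrho(\xi)-\rho_\xi$. Then $\Pi\zeta=0$ and
$$\Phi(\varrho(\xi))=\Phi(\rho_\xi)-\A\zeta+O(|\xi|\,\|\zeta\|_{X_1}).$$
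Since $\Pi\A=0$, Proposition \ref{P51} gives $g=c\,\xi^j+O(|\xi|^{j+1}+|\xi|\,\|\zeta\|_{X_1})$. The operator $\A$ is invertible on $\ker\Pi$ in the symmetric class. Hence
$$\|\zeta\|_{X_1}\le C'\big(|\xi|^j+|g|+|\xi|\,\|\zeta\|_{X_1}\big).$$
For small $\xi$ these two estimates give $\|\zeta\|_{X_1}=O(|\xi|^j)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part $(i)$ and the inequalities $0<\gamma_2<\gamma_0$ are in Proposition \ref{P44}.

Let $\gamma_2<\gamma<\gamma_0$ and $R=R_{s2}$. By Proposition \ref{P44}, $\ker\A=\mathbb H_1$ and all other eigenvalues are positive. The translates of the unit ball are equilibria, of the form $\rho=x_0\cdot\omega+O(|x_0|^2)$. They make up a smooth $n$-dimensional manifold tangent to $\mathbb H_1$. By the implicit function theorem, all equilibria near $0$ lie on a graph over $\mathbb H_1$, so there are no others. Now (A) gives $(ii)$.

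At the radius $R_{s1}$, and at the radius $R_0$ when $\gamma=\gamma_0$, the right-hand side of \eqref{2.2} is negative for all smaller radii. So a slightly smaller ball gives the required backward solution. If $\gamma<\gamma_2$ and $R=R_{s2}$, then $\Lambda_2<0$, and we apply (B) in the class of even functions.

It remains to treat $\gamma=\gamma_2$, $R=R_{s2}=R_2$. We apply (C) in $X_1^{\rm sym}$. Invariance of the curve means that $\Phi(\xi Y+h(\xi))=g(\xi)(Y+h'(\xi))$. By Lemma \ref{L61}, the motion on the curve is governed by
$$\frac{d\xi}{dt}=c\,\xi^j+O(|\xi|^{j+1}).$$
If $n\ge3$, then $j=2$ and $c<0$. A solution with small $\xi(0)<0$ exists for all $t\le0$, and $\xi(t)\sim-1/(|c||t|)$ as $t\to-\infty$. If $n=2$, then $j=3$ and $c>0$. A solution with small $\xi(0)>0$ exists for all $t\le0$, and $\xi(t)\sim(2c|t|)^{-1/2}$. This proves $(iii)$ and $(iv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
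$(i)$ Put $a=\theta T_0'(R_2)/n$ and $\nu=D_2(R_2)/D_0(R_2)$. We have
$$\nu=\frac{n-1}{n+1}\cdot\frac{1+w_1}{1+w_0},$$
so $\frac{n-1}{n+1}<\nu<1$ by Lemma \ref{L42}$(i)$ and the proof of Lemma \ref{L43}. By \eqref{4.2}, $RT_0'=(n-1)(T_0-n)D_0$. Hence \eqref{4.5} reads $\gamma_2=\nu aR_2^2$. Since $T_0$ is convex, it lies above its tangent at $R_2$. Thus for all $r>0$,
$$F(r)\le r\Big[\frac{\gamma_2}{R_2}-a(r-R_2)\Big]=ar\big[(1+\nu)R_2-r\big]\le\tfrac14(1+\nu)^2aR_2^2 .$$
The function $4\nu/(1+\nu)^2$ increases on $(0,1)$, and therefore
$$\frac{\gamma_2}{\gamma_0}\ge\frac{4\nu}{(1+\nu)^2}>1-\frac1{n^2}.$$

As $R\to\infty$, \eqref{2.1} and Lemma \ref{L41} give $T_0\sim R$ and $w_k\to0$. So $S_0\sim2R/n$ and $S_2\sim2R/(n+1)$. As $\theta\to0$ it follows that $R_0\sim n/(2\theta)$ and $R_2\sim(n+1)/(2\theta)$. Inserting these in \eqref{1.4} gives the stated asymptotics.

$(ii)$ Take $R$ near $R_2$ as the parameter, with $\gamma=F(R)$. Lyapunov--Schmidt reduction in $X_1^{\rm sym}$ solves the equation $\Phi-(\Pi\Phi)Y=0$ by $\rho=\xi Y+h(R,\xi)$, with $\Pi h=0$. Since $\A Y=\Lambda_2Y$, we have $h=O(\xi^2)$. There remains a smooth scalar equation $g(R,\xi)=0$, where
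$$g(R,0)=0,\qquad\partial_\xi g(R,0)=-\Lambda_2(R),\qquad g(R_2,\xi)=c\,\xi^j+O(|\xi|^{j+1}).$$
The last relation comes from Lemma \ref{L61}. By \eqref{3.2}, \eqref{4.4} and Lemma \ref{L43}, $\Lambda_2'(R_2)<0$ and $F'(R_2)<0$. The implicit function theorem, applied to $g/\xi$, gives a curve of equilibria along which
$$\gamma-\gamma_2=\frac{F'(R_2)}{\Lambda_2'(R_2)}\,c\,\xi^{j-1}\big(1+O(|\xi|)\big).$$
The right-hand side is positive for small $\xi<0$ if $n\ge3$, and for small $\xi\ne0$ if $n=2$. For these equilibria $\rho$ is even and nonconstant, so the domain is not a ball, and $\|\rho\|_{X_1}\asymp|\xi|$. This proves $(ii)$.
\end{proof}

\end{document}
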